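\documentclass[aps,prd,nofootinbib,preprint]{revtex4-1}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Vext}{V_{\mathrm{ext}}}
\newcommand{\Num}{\mathcal{N}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\sP}{\#\mathsf{P}}
\newcommand{\PsP}{\mathsf{P}^{\#\mathsf{P}}}
\newcommand{\BsP}{\mathsf{BPP}^{\#\mathsf{P}}}
\newcommand{\SNU}{\mathsf{BQP}_{\mathrm{SN}}}
\newcommand{\SNC}{\mathsf{BQP}_{\mathrm{SN+C}}}
\newcommand{\eref}[1]{Eq.~(\ref{#1})}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

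\title{Weak-Field Semiclassical Gravity Is Exactly as Powerful as Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Supposing that gravity is classical and is sourced by the expectation value of the mass density, we determine the computational power of the resulting Schr\"odinger--Newton dynamics. In polynomial time, trapped particles coupled to qubits decide exactly the class $\PsP$ if the state does not collapse before the final measurement, and exactly $\BsP$ if intermediate measurements collapse it. We prove both the lower and the upper bounds for the full equation in three dimensions, without assuming that it reduces to a map of the Bloch sphere. The algorithm works for arbitrarily weak gravity. It extends to every quantum channel with a non-trivial, continuously differentiable dependence on its input state, and it tolerates constant calibration errors in that channel if they are repeatable. Thus, weak-field semiclassical gravity efficiently decides the whole polynomial hierarchy, but it does not decide $\PSPACE$ unless the counting hierarchy collapses.
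\end{abstract}

\maketitle

\section{Introduction}

A law of physics tells us what can happen, and so it also tells us what can be computed. What, then, could be computed if matter were quantum and gravity were not? The oldest theory of this kind is that of M{\o}ller and Rosenfeld \cite{Moller,Rosenfeld}, in which a classical metric responds to the expectation value of the energy-momentum tensor. Its Newtonian limit is the non-linear Schr\"odinger--Newton (SN) equation \cite{Diosi,Bahrami}, and non-linearity has been recognized as a powerful computational resource since the work of Abrams and Lloyd \cite{AL}.

Recently, Fox, Karamchedu, and Mygdalas \cite{FKM} argued that the SN dynamics solve $\NP$-complete problems in polynomial time, and they remarked that counting problems can be solved too. Kent had earlier reached a related conclusion using idealized readout devices \cite{Kent21}. The argument in \cite{FKM} takes the evolution of a massive qubit to be a non-unitary diffeomorphism of its pure states and then applies an algorithm of Bao, Bouland, and Jordan \cite{BBJ}.

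This leaves three questions. First, does the SN equation itself have this power? A spin-dependent force entangles the spin with the position, so the required diffeomorphism is an additional assumption. Since the signal is exponentially small, neither this entanglement nor the pull of other particles can simply be neglected. Second, must the non-linear gate be known exactly? The algorithm in \cite{FKM} interleaves it with rotations precomputed from it, and Aaronson \cite{Aaronson} has questioned whether such non-linear algorithms survive errors. Third, where does the power end? Some non-linear gates decide all of $\PSPACE$ \cite{Aaronson}, and Fedida and Kent \cite{FK} have stressed that the power of semiclassical gravity is unsettled, particularly once a collapse postulate is included.

In this paper, we answer the first and third questions for the SN equation, and the second for repeatable errors. Our main result (Theorem~\ref{thm:main}) is that polynomial time SN evolution is equivalent to polynomial time classical computation with a counting oracle, and that wavefunction collapse adds precisely the ability to toss coins. We also prove a precise form of the suggestion in \cite{FKM} that other non-linear semiclassical couplings should be just as problematic (Theorem~\ref{thm:gate}).

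The lower bound rests on the fact that a classical field is the same in every branch of the wavefunction. One branch can therefore sense the weight of another, an effect pointed out by Polchinski \cite{Polchinski}. We turn this into an amplifier, and we use Newton's shell theorem to keep its parts from disturbing one another. The upper bound rests on a regularity estimate, which shows that polynomially many modes per particle describe the solution to exponential accuracy. We compare our results with earlier work on abstract non-linear models in Section~\ref{sec:discussion}.

\section{Counting and the Physical Extended Church--Turing Thesis}
\label{sec:counting}

An $\NP$ problem asks whether an efficiently checkable proof exists. The associated $\sP$ problem asks how many there are. Formally, $f\in\sP$ if $f(x)$ is the number of strings $y$ of a given polynomial length that satisfy a polynomial time predicate of $(x,y)$. The class $\PsP$ consists of the languages decidable in polynomial time with an oracle for $\sP$, and $\BsP$ is its bounded-error randomized analogue. The class $\PP$ asks only whether a majority of the strings $y$ satisfy the predicate. By Toda's theorem \cite{Toda} and standard facts \cite{AB},
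\begin{equation}
\NP\subseteq\mathsf{PH}\subseteq\PsP=\mathsf{P}^{\PP}\subseteq\BsP\subseteq\PP^{\PP}\subseteq\PSPACE .
\label{eq:classes}
\end{equation}
Here $\mathsf{PH}$ is the polynomial hierarchy, and $\PP^{\PP}$ is the second level of the counting hierarchy, all of which lies in $\PSPACE$. We will also use the fact that a sum of $2^{\poly}$ uniformly polynomial time computable integers is a difference of two $\sP$ functions \cite{FFK}. A $\sP$ oracle therefore evaluates such a sum exactly.

The Physical Extended Church--Turing Thesis (PECTT), as formulated in \cite{FKM}, denies that nature permits a polynomial time solution of $\NP$-complete problems. By \eref{eq:classes}, a theory that efficiently decides $\PsP$ violates the PECTT. It also violates the weaker thesis that counting is physically intractable.

\section{Computing in the Weak-Field Limit of Semiclassical Gravity}

\subsection{The Schr\"odinger--Newton Computer}
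\label{sec:model}

Consider $N$ distinguishable particles with masses $m_j$ and positions $r_j\in\RR^3$, together with a register of qubits whose values do not themselves gravitate. Let $\Psi$ be the joint wavefunction, and let $\varrho_j$ be the marginal of $|\Psi|^2$ in $r_j$. The many-body SN equation \cite{Diosi,Bahrami} reads\footnote{We set $G=\hbar=1$. Since the speed of light does not appear, the unit of length remains free.}
\begin{gather}
i\,\partial_t\Psi=\big(H_0+\Vext+V_G(\Psi)\big)\Psi,
\label{eq:SN}\\
V_G(\Psi)=\sum_j m_j\Phi(r_j),\qquad
\Phi(r)=-\sum_k m_k\int\frac{\varrho_k(r')}{|r-r'|}\,\dd^3r' .
\end{gather}
This equation already says how entangled states evolve, so we need no preferred-basis prescription. We hold the particles in harmonic traps with centers $c_j$,
\begin{equation}
H_0=\sum_j\Big(-\frac{\nabla_j^2}{2m_j}+\frac{m_j\omega_j^2}{2}|r_j-c_j|^2-\frac{3\omega_j}{2}\Big).
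\end{equation}
The control potential $\Vext$ is a sum of terms
\begin{equation}
\lambda\,v(ar_j-d)\,P\qquad\text{or}\qquad\lambda\,v\big(a(r_j-r_k)\big)\,P ,
\label{eq:controls}
\end{equation}
where $P$ is a Pauli string on the qubits. The profile $v:\RR^3\to\RR$ comes from a fixed finite list of polynomial time computable functions satisfying $\|\partial^\beta v\|_\infty\le C^{|\beta|+1}\beta!$ for every multi-index $\beta$. Any such list will do, provided it includes $e^{-|r|^2}$ and $\erf(|r|)/|r|$. The latter is the potential of a Gaussian cloud of charge.

A \emph{schedule of size $n$} has at most $n$ particles, $n$ qubits, and $n$ stages. The particles start in the ground state of $H_0$ and the qubits in $\ket{0\cdots0}$. Each stage applies at most one gate from the universal set $\{\mathsf{H},\mathsf{T},\mathsf{CNOT}\}$ \cite{NC}. It then runs \eref{eq:SN} for a time at most $1$, with a constant $\Vext$ made of at most $n$ terms. All parameters are rational, with $m_j,\omega_j\in[1/n,n]$ and $|\lambda|,|a|\le n$. In a schedule \emph{with collapse}, a stage may begin by measuring a qubit instead of applying a gate. The outcome follows the Born rule, and the normalized projected state then sources gravity.\footnote{A measured qubit can control later operations, so feedback is included.}

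A language is in $\SNU$ if a polynomial time classical algorithm maps each input $x$ to a schedule without collapse, after which a measurement of the first qubit gives the right answer with probability at least $2/3$. The size, the centers $c_j$, and the offsets $d$ must be bounded by a polynomial in $|x|$. Allowing collapse defines $\SNC$.

\begin{theorem}
\label{thm:main}
$\SNU=\PsP$ and $\SNC=\BsP$. Moreover, for every fixed rational $m>0$, these classes are attained with all $m_j=m$ and all $\omega_j=1/m$.
\end{theorem}

The condition $m\omega=1$ just selects the oscillator length as the unit of length, after which $m$ measures the strength of gravity. Thus, arbitrarily weak gravity suffices. We prove the lower bounds in Section~\ref{sec:lower} and the upper bounds in Section~\ref{sec:upper}.

\subsection{Regularity of the Weak-Field Dynamics}

Both directions require control of \eref{eq:SN} to exponential accuracy. Throughout, $B$ denotes a polynomial in $n$ that may change from line to line. It never depends on the centers, the offsets, or the accuracy parameter $S$ introduced below. Unmarked norms are Hilbert space or operator norms.

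We use the Hardy, Sobolev, and Calder\'on--Zygmund inequalities on $\RR^3$ \cite{Stein,RS},
\begin{equation}
\big\|f/|r-r'|\big\|_2\le2\|\nabla f\|_2,\quad
\|f\|_6\le C\|\nabla f\|_2,\quad
\big\|\partial_a^2(|r|^{-1}*f)\big\|_3\le C\|f\|_3 .
\label{eq:ineqs}
\end{equation}
The first two also hold for functions with values in a Hilbert space, so they apply to $\Psi$ as a function of any one $r_j$. Hardy's inequality and Cauchy--Schwarz give
\begin{gather}
\|V_G(\Psi)-V_G(\Xi)\|\le B\max_k\big(\|\nabla_k\Psi\|+\|\nabla_k\Xi\|\big)\|\Psi-\Xi\|,
\label{eq:lipschitz}\\
\|\nabla\Phi\|_\infty\le B\max_k\|\nabla_k\Psi\|^2 ,
\label{eq:force}
\end{gather}
whether or not $\Psi$ and $\Xi$ are normalized. We label the $3N$ Cartesian modes by $\nu=(j,a)$ and write $\Num_\nu$ for their number operators.

\begin{lemma}
\label{lem:regularity}
For every schedule of size $n$ and every initial qubit state, \eref{eq:SN} has a unique finite-energy solution for each sequence of outcomes, and this solution is always a Schwartz function. There is a polynomial $K=K(n,S)$ such that, for every integer $S\ge2$, the bounds
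\begin{equation}
\|(H_0+1)^{1/2}\Psi\|\le B,\qquad
\max_\nu\|(\Num_\nu+S)^{S/2}\Psi\|\le K^S
\label{eq:regularity}
\end{equation}
hold throughout the schedule. With collapse, they hold with probability at least $0.99$.
\end{lemma}

In particular, the amplitude to find a given mode above level $4K^2$ is at most $2^{-S}$. What matters is that $K$ is polynomial in the running time as well as in $S$. As in work on the growth of Sobolev norms \cite{Bourgain}, we bound the growth of each norm by lower norms only. Here we must also track the dependence on the order.

\begin{proof}
\emph{Local existence.} Let $\Sigma^s$ be the domain of $(H_0+1)^{s/2}$, for an integer $s\ge1$. Placing at most one derivative on the Newton kernel and using Hardy's inequality bounds $\|\partial^\beta\Phi\|_\infty$ by a multiple of $\|\Psi\|_{\Sigma^s}^2$ for $|\beta|\le s$. The same estimate holds for the polarized expression, so $V_G(\Psi)\Psi$ comes from a bounded real-trilinear map on $\Sigma^s$. The contraction principle applied to Duhamel's formula gives a unique solution, which persists while its $\Sigma^s$ norm is bounded. The estimates below bound these norms successively on each stage, and so they also prove global existence.

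\emph{Energy.} Within a stage, $\langle H_0+\Vext+\frac12V_G\rangle$ is conserved. Put $X=\|(H_0+1)^{1/2}\Psi\|\ge1$. We have $\|\Vext\|\le B$, and $\|V_G\|\le BX$ by \eref{eq:lipschitz} with $\Xi=0$. Hence $X(t)^2-X(t_0)^2\le B\,(X(t)+X(t_0))$, so $X$ grows by at most $B$ per stage. Gates do not change $X$. This proves the first bound when there is no collapse, which we assume until the last step.

\emph{Higher norms.} For $\nu=(j,a)$, put $\mu_\nu=2m_j\omega_j$ and $A_\nu=\partial_\nu+m_j\omega_j(r_j-c_j)_a$. This is $\sqrt{\mu_\nu}$ times the annihilation operator. For $0\le s\le S$, define
\begin{equation}
U_s=\max_\nu\big\|\big(\mu_\nu(\Num_\nu+S)\big)^{s/2}\Psi\big\| .
\end{equation}
A product of $s$ operators $A_\nu$ or $A_\nu^\dagger$, from any modes, maps $\Psi$ to a vector of norm at most $U_s$. This follows from their action on number states and H\"older's inequality. Since $\partial_\nu=(A_\nu-A_\nu^\dagger)/2$, the product may also contain factors $\partial_\nu$. Conversely,
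\begin{equation}
U_s\le2\max_\nu\|A_\nu^s\Psi\|+(3nS)^s .
\label{eq:converse}
\end{equation}
Indeed, $(A_\nu^\dagger)^sA_\nu^s=\mu_\nu^s\,\Num_\nu(\Num_\nu-1)\cdots(\Num_\nu-s+1)$ and $\mu_\nu\le2n^2$. An eigenvalue $z\ge2S^2+S$ of $\Num_\nu$ satisfies $(z+S)^s\le(1+1/S)^s(z-S)^s\le e\,(z-S)^s$, and every smaller one satisfies $z+S\le4S^2$.

The energy bound gives $U_1\le E$ for some $E=\poly(n,S)\ge1$. We prove by induction that
\begin{equation}
U_s\le E\,(s-1)!\,K_0^{s-1}\qquad(1\le s\le S)
\label{eq:induction}
\end{equation}
for a large enough $K_0=\poly(n,S)$. Let $s\ge2$ and $V=\Vext+V_G$. Since $[A_\nu^s,H_0]=s\omega_jA_\nu^s$ and $V$ is self-adjoint, Duhamel's formula shows that $\|A_\nu^s\Psi\|$ grows at a rate at most
\begin{equation}
\|[A_\nu^s,V]\Psi\|\le\sum_{k=1}^s\binom sk\big\|(\partial_\nu^kV)A_\nu^{s-k}\Psi\big\| .
\label{eq:commutator}
\end{equation}
By \eref{eq:force}, the gravitational term with $k=1$ is at most $BsU_1^2U_{s-1}\le BE^3s!\,K_0^{s-2}$. For $k\ge2$, the Leibniz rule, H\"older's inequality, and \eref{eq:ineqs} give
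\begin{equation}
\|\partial_a^k\Phi\|_3\le B\max_i\|\partial_a^{k-2}\varrho_i\|_3
\le B\sum_{l=0}^{k-2}\binom{k-2}{l}U_{l+1}U_{k-1-l}
\le BE^2(k-1)!\,K_0^{k-2}.
\end{equation}
The $L^6$ norm of $A_\nu^{s-k}\Psi$ in the variable $r_j$ is at most $CU_{s-k+1}\le CE(s-k)!\,K_0^{s-k}$. All the indices here lie between $1$ and $s-1$, so the inductive hypothesis applies. By H\"older's inequality, the $k$th gravitational term in \eref{eq:commutator} is again at most $BE^3s!\,K_0^{s-2}$.

For the controls, $\|\partial_\nu^k\Vext\|\le k!\,B_0^{k+1}$ with $B_0=\poly(n)$. If $K_0\ge B_0$, the $k$th control term is at most $B_0^3E\,s!\,K_0^{s-2}$, where we use $U_0=1$ for $k=s$. Altogether, the rate of growth is at most
\begin{equation}
I_s=BE^3S^2\,(s-1)!\,K_0^{s-2}.
\end{equation}
Initially $A_\nu^s\Psi=0$, so $\|A_\nu^s\Psi\|\le nI_s$ at all times. If also $K_0\ge3nS$, then \eref{eq:converse} yields $U_s\le K_1(s-1)!\,K_0^{s-2}$, where $K_1=\poly(n,S)$ depends on neither $s$ nor $K_0$. Choosing $K_0\ge K_1$ closes the induction. Since $\mu_\nu\ge n^{-2}$, the lemma follows with $K=nESK_0$.

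\emph{Collapse.} Let $Y$ be $(H_0+1)^{1/2}$ or $A_\nu^s$, and let $I$ be the above bound on the growth of $\|Y\Psi\|$ in one stage. Let $y_i$ be $\|Y\Psi\|$ just after the gate or measurement of stage $i$, and let $y_0$ be its initial value. Let $\chi_i$ indicate that the bounds of lower order hold through the end of stage $i$; for the energy, $\chi_i=1$. Note that $\chi_i$ is determined by the outcomes in the first $i$ stages.

Because $Y$ acts only on positions, measuring a qubit preserves $\|Y\Psi\|^2$ on average. Therefore $\mathbb{E}[\chi_{i+1}y_{i+1}^2]\le\mathbb{E}[\chi_i(y_i+I)^2]$, and so $\mathbb{E}[\chi_iy_i^2]^{1/2}\le y_0+nI$. By Markov's inequality, $\chi_iy_i>w(y_0+nI)$ with probability at most $w^{-2}$. Take $w=20n$ for the energy and $w=20n\sqrt S$ for the at most $3nS$ operators $A_\nu^s$. A union bound over operators and stages gives a failure probability of at most $0.01$. Outside this event, the same induction works with $B$, $E$, and $K_1$ enlarged by polynomial factors.
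\end{proof}

\subsection{The Exact Dynamics of a Qubit}
\label{sec:qubit}

Now take one particle, trapped at the origin with $m\omega=1$. Its ground state is $\varphi=\pi^{-3/4}e^{-|r|^2/2}$, with density $\varrho_g=\varphi^2$. Since $|r|^{-1}*\varrho_g=\erf(|r|)/|r|$, the static potential $m^2\erf(|r|)/|r|$ cancels the self-gravity of $\varphi$ and makes it stationary. We always leave this potential on.

A \emph{pulse} applies the additional potential $v(r)\ket1\bra1$, with $v=e^{-|r|^2}$, to the particle and one qubit for a time $\tau$. This qubit may be entangled with anything else. Let $\sigma$ be its reduced state and put $q=\bra1\sigma\ket1$. In the branch where the qubit has value $b\in\{0,1\}$, the wavefunction of the particle obeys
\begin{equation}
i\,\partial_t\psi_b=(H_0+bv+W)\psi_b,\qquad
W=-m^2\,|r|^{-1}*\big((1-q)|\psi_0|^2+q|\psi_1|^2-\varrho_g\big),
\label{eq:cell}
\end{equation}
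with $\psi_b(0)=\varphi$. Tracing out the position, the qubit undergoes a dephasing channel $\Lambda^{\mathrm{SN}}_\sigma$, which multiplies $\ket0\bra1$ by
\begin{equation}
\kappa(q,\tau)=\int\overline{\psi_1(r,\tau)}\,\psi_0(r,\tau)\,\dd^3r .
\end{equation}
This description is exact. For short pulses, $|\kappa|^2=1-\tau^2\operatorname{Var}_{\varrho_g}(v)+O(\tau^3)<1$, so pure qubit states do not in general stay pure. State-dependent self-gravitational phases have been calculated approximately for Stern--Gerlach interferometers \cite{HD,Grossardt}. We need only the following rigorous statement.

\begin{lemma}
\label{lem:pulse}
For every $m>0$ and all sufficiently small $\tau>0$, the function $q\mapsto\kappa(q,\tau)$ is smooth and non-constant on $[0,1]$.
\end{lemma}

\begin{proof}
The Duhamel map for \eref{eq:cell} is a polynomial in $q$, $\psi_b$, and $\overline{\psi_b}$. For small $\tau$ it is a contraction on a ball in $C([0,\tau];\Sigma^1)^2$, uniformly for $q$ in a neighborhood of $[0,1]$. Its fixed point is therefore smooth in $q$. For $0<q<1$, Lemma~\ref{lem:regularity} and the equation show that $\psi_b$ is a smooth Schwartz-valued function of $t$. This justifies the following Taylor expansions.

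Put $f=\nabla\cdot(\varrho_g\nabla v)$ and $u=|r|^{-1}*f$. From $\psi_b=(1-itbv)\varphi+O(t^2)$ and the continuity equation,
\begin{equation}
|\psi_b|^2=\varrho_g+\frac{bt^2}{2m}f+O(t^3),\qquad W=-\frac{mqt^2}{2}u+O(t^3).
\end{equation}
Let $\delta$ denote the difference quotient between $q=3/4$ and $q=1/4$. Subtracting the two copies of \eref{eq:cell} gives
\begin{equation}
\delta\psi_b=\frac{imt^3}{6}u\varphi+O(t^4)\qquad(b=0,1).
\label{eq:deltapsi}
\end{equation}
Next, define $\zeta=\overline{\psi_1}\psi_0$ and $\mathbf j=(\overline{\psi_1}\nabla\psi_0-\psi_0\nabla\overline{\psi_1})/(2im)$. By \eref{eq:cell},
\begin{equation}
\partial_t\zeta=-\nabla\cdot\mathbf j+iv\zeta,\qquad\partial_t\kappa=i\int v\zeta\,\dd^3r .
\end{equation}
Equation~\eqref{eq:deltapsi} gives $\delta\zeta=O(t^4)$ and $\delta\mathbf j=\frac{t^3}{6}\varrho_g\nabla u+O(t^4)$. Hence $\delta\zeta=-\frac{t^4}{24}\nabla\cdot(\varrho_g\nabla u)+O(t^5)$. Integrating in time once more, and twice by parts in space, we find
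\begin{equation}
\delta\kappa=-\frac{i\tau^5}{120}\iint\frac{f(r)f(r')}{|r-r'|}\,\dd^3r\,\dd^3r'+O(\tau^6).
\end{equation}
The Newton kernel is positive definite, and $f\ne0$ because $\int vf=-\int\varrho_g|\nabla v|^2<0$. Thus $\delta\kappa\ne0$ for small $\tau$.
\end{proof}

\section{Solving Counting Problems with Semiclassical Gravity}
\label{sec:lower}

Our algorithm uses very little about the pulse. Define a \emph{mean-field gate} on a fixed number of qubits $A$ to be a continuously differentiable family $\sigma\mapsto\Lambda_\sigma$ of quantum channels on $A$, indexed by the density matrices of $A$. It acts on a larger system by
\begin{equation}
\rho\longmapsto(\Lambda_{\rho_A}\otimes\mathrm{id})(\rho),
\end{equation}
where $\rho_A$ is the reduced state. This is the form taken by a coupling in which the reduced state determines a classical field, and matter evolves linearly in that field. Such local non-linearities are studied in \cite{Polchinski,Czachor,Kent05}.

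\begin{theorem}
\label{thm:gate}
Let $\Lambda$ be a mean-field gate for which $\Lambda_\sigma$ is not constant in $\sigma$. Then every language in $\PsP$ is decided, with exponentially small error, by a uniform family of polynomial size circuits over $\{\mathsf H,\mathsf T,\mathsf{CNOT},\Lambda\}$ with a single measurement at the end.
\end{theorem}

That is, a mean-field gate is either an ordinary quantum channel or it can count. We prove this in the next two subsections, and then return to the full SN equation.

\subsection{Encoding a Counting Problem into a Bias}

The circuits maintain a \emph{record}, which is a set of qubits that, once created, are acted on only by classical reversible gates or used as controls. The diagonal of its density matrix is a probability distribution, and all probabilities below refer to this distribution. No measurement is implied. A Hadamard gate on a fresh qubit appends an independent fair coin. Toffoli gates are exactly available in our gate set, so we also have classical logic and coins of any dyadic probability.

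The \emph{bias} of a record bit $b$ is $\epsilon=2\Pr[b=1]-1$. A $\PP$ query amounts to finding the sign of a bias. Namely, after the usual adjustment to exclude ties, there is an efficient predicate of the query and of $\ell=\poly(|x|)$ fair coins whose bias is at least $2^{1-\ell}$ if the answer is yes, and at most $-2^{1-\ell}$ if it is no.

The mean-field gate lets us draw fresh samples that depend on the bias of a bit but not on its value.

\begin{lemma}
\label{lem:resample}
There are a non-constant $C^1$ function $F:[0,1]\to[0,1]$ and a fixed circuit, using $\Lambda$ once, with the following property. Given a record bit $b$ with $\Pr[b=1]=p$, the circuit leaves the distribution of the record unchanged and appends a bit that is independent of the record and equals $1$ with probability $F(p)$.
\end{lemma}

\begin{proof}
Projectors onto products of Pauli eigenstates span the operators on $A$. So there are two such projectors, $\sigma_*$ and $\Theta$, for which $g(\sigma)=\Tr[\Theta\Lambda_\sigma(\sigma_*)]$ is non-constant. The states that our gate set prepares exactly, using ancillas, are dense. By continuity, there are two such states $\sigma_0,\sigma_1$ and a small dyadic $\alpha>0$ such that $g$ differs at the two ends of the segment
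\begin{equation}
\sigma(p)=\alpha\sigma_*+(1-\alpha)\big((1-p)\sigma_0+p\sigma_1\big),\qquad0\le p\le1 .
\end{equation}
Create a fresh coin $c$ with $\Pr[c=1]=\alpha$. Using controlled swaps, load $A$ with $\sigma_*$ if $c=1$ and with $\sigma_b$ if $c=0$. The reduced state of $A$ is then $\sigma(p)$. Apply $\Lambda$, and flip a new record bit, controlled on $c=1$ and on the projector $\Theta$. The workspace is never used again.

The gate acts as the same linear channel $\Lambda_{\sigma(p)}$ in all branches, and its input when $c=1$ does not depend on the record. Thus, conditioned on any value of the old record, the new bit is $1$ with probability
\begin{equation}
F(p)=\alpha\Tr\big[\Theta\,\Lambda_{\sigma(p)}(\sigma_*)\big].
\label{eq:F}
\end{equation}
By construction, $F(0)\ne F(1)$.
\end{proof}

\subsection{Amplifying the Bias}

We know almost nothing about $F$, so we arrange for its unknown offset to cancel, in the spirit of von Neumann's trick for a biased coin \cite{vN51}. The gain then comes from majority voting \cite{vN56}.

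\begin{proof}[Proof of Theorem~\ref{thm:gate}]
Complementing the new bit if necessary, there are dyadic numbers $p_0$ and $\eta>0$, and a constant $\gamma>0$, such that $F'\ge\gamma$ on $[p_0-\eta,p_0+\eta]\subseteq[0,1]$. Put $\theta=2\eta\gamma$.

Let $b$ have bias $\epsilon$. Using $b$ to select between fresh coins of probabilities $p_0\pm\eta$, we obtain a bit of probability $p_0+\eta\epsilon$. The opposite selection gives a bit of probability $p_0-\eta\epsilon$. Apply Lemma~\ref{lem:resample} to these two bits to obtain $y_+$ and $y_-$. Finally, let $y$ be $y_+$ or $1-y_-$ according to a fresh fair coin. The bit $y$ is independent of the earlier record, and its bias is
\begin{equation}
h(\epsilon)=F(p_0+\eta\epsilon)-F(p_0-\eta\epsilon).
\end{equation}
Whatever $F$ is, $h$ is exactly odd. Moreover, $h(\epsilon)\ge\theta\epsilon$ for $0\le\epsilon\le1$.

Repeat this an odd number $k$ of times with the same $b$, and take the majority of the resulting independent bits. Its bias is $M_k(h(\epsilon))$, where $M_k$ is odd and $M_k'(z)$ is a positive multiple of $(1-z^2)^{(k-1)/2}$. So $M_k$ is increasing and concave on $[0,1]$. There, Hoeffding's inequality gives $M_k(z)\ge1-2e^{-kz^2/2}$. Fix $k\ge45/\theta^2$, so that $M_k(\theta/4)\ge1/2$. By concavity,
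\begin{equation}
M_k(h(\epsilon))\ge\min\{2\epsilon,1/2\}\qquad(0\le\epsilon\le1).
\end{equation}
Hence $\ell$ rounds take any bias with $|\epsilon|\ge2^{-\ell}$ to one of the same sign and of magnitude at least $1/2$. One more round with $O(w/\theta^2)$ samples yields a bit that gives the sign with error at most $2^{-w}$. This uses $\Lambda$ a total of $O((\ell+w)/\theta^2)$ times.

Now consider a $\mathsf P^{\PP}$ machine, padded to make exactly $Q$ queries with a common $\ell$. For each query in turn, compute its predicate from $x$, the earlier answer bits, and fresh coins, and amplify as above. Suppose each earlier answer bit differs from the true answer with probability at most $2^{-w}$. Then the new bias is within $2Q2^{-w}$ of its intended value. For $w\ge\ell+1+\log_2Q$, it has the right sign and magnitude at least $2^{-\ell}$, so the new answer bit also has error at most $2^{-w}$. By induction, the output is wrong with probability at most $Q2^{-w}$. Only finitely many constants depend on $\Lambda$, so the circuit family is uniform.
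\end{proof}

This proof uses $F$ only through a lower bound on $F'$. No rotation is precomputed from the non-linear dynamics, which has the following consequence.

\begin{corollary}
\label{cor:robust}
There is a constant $\delta_0>0$, depending only on $\Lambda$, for which the circuits in Theorem~\ref{thm:gate} can be chosen to tolerate the following errors. The states $\sigma_*,\sigma_0,\sigma_1$, the readout effect $\Theta$, and the family $\Lambda$ (in the $C^1$ norm) may be replaced by any unknown states, effect, and mean-field gate within distance $\delta_0$. The replacements must be the same at every use, and the coins and the logic, including the selection of the input state, remain exact.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:resample} still holds, with the replacements inserted in \eref{eq:F}. For small $\delta_0$, the resulting function has derivative at least $\gamma/2$ on $[p_0-\eta,p_0+\eta]$. Use the circuits designed for $\gamma/2$.
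\end{proof}

For example, the corollary covers fixed noise channels $\mathcal D$ and $\mathcal E$ of small constant strength after and before the gate, since $\sigma\mapsto\mathcal D\circ\Lambda_{\mathcal E(\sigma)}\circ\mathcal E$ is $C^1$-close to $\Lambda$.

\subsection{The Shell Theorem and the Full SN Dynamics}

By Lemma~\ref{lem:pulse}, Theorem~\ref{thm:gate} applies to $\Lambda^{\mathrm{SN}}$ for a fixed rational $\tau\le1$. One obstacle remains. Each pulse uses a fresh particle, and the used particles continue to gravitate. A generic multipole field falls off only as a power of the distance, so at polynomial separations it could overwhelm an exponentially small bias. Our pulse avoids this because it is spherically symmetric.

\begin{lemma}
\label{lem:shell}
Given a circuit of $T$ gates from $\{\mathsf H,\mathsf T,\mathsf{CNOT},\Lambda^{\mathrm{SN}}\}$, one can compute in polynomial time a schedule whose size, centers, and offsets are at most $\poly(T)$, and which reproduces the output state of the circuit to within $2^{-T}$ in trace distance, on every computational basis input.
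\end{lemma}

\begin{proof}
Use one particle for each occurrence of $\Lambda^{\mathrm{SN}}$, trapped at $c_j=(jD,0,0)$, where $D$ is chosen below. Use one stage per gate, and implement the $j$th occurrence of $\Lambda^{\mathrm{SN}}$ by a pulse on particle $j$. In every stage, apply the static potential $m^2\sum_{j,k}\erf(|r_j-c_k|)/|r_j-c_k|$. The size is $n=O(T^2)$, regardless of $D$. The static potential and $V_G$ add up to
\begin{equation}
\sum_{j,k}W_k(r_j),\qquad W_k=-m^2\,|r|^{-1}*\big(\varrho_k-\varrho_g(\,\cdot-c_k)\big).
\end{equation}

Let $\Psi^0$ be the evolution in which only the terms with $j=k$ are kept, and let $\varrho_k^0$ and $W_k^0$ be its densities and potentials. In this evolution each particle remains in its ground state until its pulse, obeys \eref{eq:cell} during the pulse, and afterwards evolves on its own. The qubits therefore follow the circuit exactly. Each $\varrho_k^0$ is the density of a one-particle schedule whose qubit starts in $\sqrt{1-q}\,\ket0+\sqrt q\,\ket1$ for some $q$. By uniqueness, it is spherically symmetric about $c_k$.

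Apply Lemma~\ref{lem:regularity} to these one-particle schedules. It gives $\|\nabla_k\Psi^0\|\le B$, and hence $\|W_k^0\|_\infty\le B$. Expanding the position in creation and annihilation operators, it also gives $\|(r_k-c_k)_a^S\Psi^0\|\le(\sqrt2K)^S$. By Markov's inequality, both $\varrho_k^0$ and its initial value $\varrho_g(\,\cdot-c_k)$ have mass at most $\varepsilon=3\cdot4^{-S}$ outside the ball of radius $R=6K$ about $c_k$.

The difference of these two densities is radial and has integral zero. By the shell theorem, for $|r|\ge R$,
\begin{equation}
|W_k^0(c_k+r)|=m^2\left|\int\big(\varrho_k^0(c_k+r')-\varrho_g(r')\big)\Big(\frac1{\max\{|r|,|r'|\}}-\frac1{|r|}\Big)\dd^3r'\right|\le\frac{2m^2\varepsilon}{R}.
\end{equation}
Take $D=\lceil2R\rceil$. For $j\ne k$, particle $j$ is within distance $R$ of $c_k$ with probability at most $\varepsilon$. Splitting the norm according to this event,
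\begin{equation}
\Big\|\sum_{j\ne k}W_k^0(r_j)\Psi^0\Big\|\le B\sqrt\varepsilon\le B\,2^{-S}.
\end{equation}
So $\Psi^0$ solves the full equation up to this residual. The true solution $\Psi$ also obeys the energy bound of Lemma~\ref{lem:regularity}. Equation~\eqref{eq:lipschitz} then gives
\begin{equation}
\frac{\dd}{\dd t}\|\Psi-\Psi^0\|\le B\|\Psi-\Psi^0\|+B\,2^{-S},
\end{equation}
and Gr\"onwall's inequality gives $\|\Psi-\Psi^0\|\le e^{BT}2^{-S}$. Since $B$ depends on neither $S$ nor $D$, a polynomial $S$ makes this at most $2^{-T}$. Then $K$, $R$, and $D$ are polynomial too.
\end{proof}

Theorem~\ref{thm:gate} and Lemmas~\ref{lem:pulse} and~\ref{lem:shell} prove that $\PsP\subseteq\SNU$ for every fixed rational $m>0$. With collapse, we first measure qubits prepared by Hadamard gates, while the particles are still stationary. This supplies the random string of a $\BsP$ machine, whose error we may take to be at most $1/4$. What remains is a $\PsP$ computation on $x$ and that string. Hence $\BsP\subseteq\SNC$.

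\section{Simulating Semiclassical Gravity with a Counting Oracle}
\label{sec:upper}

We now prove the upper bounds in Theorem~\ref{thm:main}. Expectation values in a linear quantum circuit are path sums, which a counting oracle can evaluate \cite{ADH,FR}. Once the gravitational field is known, the SN evolution is linear. We will therefore use the oracle to determine the field one time step at a time.

Fix a schedule of size $n$ produced from an input $x$, and an accuracy parameter $S$. In this section, ``polynomial'' means polynomial in $|x|$ and $S$, while $B$ remains independent of $S$.

\subsection{Truncating the Equation}

Let $J$ be the least power of two with $J\ge4K^2$, and let $\Pi$ project onto the states with $\Num_\nu<J$ for all $\nu$. Whenever \eref{eq:regularity} holds,
\begin{equation}
\|(1-\Pi)\Psi\|\le\sqrt{3N}\,2^{-S}.
\label{eq:tail}
\end{equation}
On the range of $\Pi$, each particle is described by $3\log_2J$ qubits. The density of a particle is a linear function of the expectation values of the Pauli strings on its qubits. Let $O_i$ run over these $NJ^6$ strings. Within a stage, the truncated equation is
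\begin{equation}
i\,\partial_t\xi=\Pi\big(H_0+\Vext+V_G(\xi)\big)\xi=\Big(H+\sum_i\langle\xi,O_i\xi\rangle\,Q_i\Big)\xi ,
\label{eq:galerkin}
\end{equation}
where $H=\Pi(H_0+\Vext)\Pi$ and each $Q_i$ is a sum of Hermitian one-particle operators. This flow preserves the norm. By Hardy's inequality, $1+\|H\|+\sum_i\|Q_i\|\le\Gamma$ for a polynomial $\Gamma$.

The entries of $H$ and $Q_i$ can be computed to any polynomial number of bits in polynomial time. Indeed, they are sums of polynomially many integrals of Hermite functions, in at most six dimensions, against a profile or the Newton kernel. For the Newton kernel, pass to Fourier space and use spherical coordinates, whose Jacobian cancels the singularity. Gaussian decay lets us cut off each integral at a polynomial radius. The integrand is analytic, and bounded by $2^{\poly}$, within a complex distance $1/\poly$ of the remaining domain. Piecewise interpolation of polynomial degree on polynomially many cells then gives exponential accuracy. Below we use Hermitian dyadic approximations to the terms of $H$ and $Q_i$, and we count the resulting error as part of the error of each time step.

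\subsection{Advancing the State}

Divide each stage into polynomially many steps of length $\Delta t\le1/(16\Gamma)$. Suppose a step starts from a vector $\xi$ with $\|\xi\|\le2$. The Taylor coefficients of the solution of \eref{eq:galerkin} are $Z_k\xi$, where $Z_0=1$ and
\begin{equation}
(k+1)Z_{k+1}=-i\Big(HZ_k+\sum_i\sum_{l=0}^ky_{i,l}\,Q_iZ_{k-l}\Big),\qquad
y_{i,l}=\sum_{a+b=l}\langle Z_a\xi,O_iZ_b\xi\rangle .
\label{eq:taylor}
\end{equation}
By induction, $\|Z_k\xi\|$ is at most the $k$th Taylor coefficient of $z(t)=2(1-8\Gamma t)^{-1/2}$, which solves $z'=\Gamma z^3$. So $\|Z_k\xi\|\le2(8\Gamma)^k$, and the operator
\begin{equation}
\sum_{k=0}^R(\Delta t)^kZ_k
\label{eq:step}
\end{equation}
advances $\xi$ by one step with error at most $2^{1-R}$. For polynomial $R$, this operator is specified by the polynomially many real numbers $y_{i,l}$ with $l<R$.

The simulator stores these numbers for each completed step. It thus represents $\xi$ as a product of polynomially many known operators acting on the initial basis vector, with the gates replaced by dyadic approximations. Expanding \eref{eq:taylor} writes each $Z_k$ as a sum of $2^{\poly}$ words of length at most $R$ in $H$ and the $Q_i$, with efficiently computable coefficients. Now insert a complete basis between all adjacent factors. Given the numbers from earlier steps and the $y_{i,l'}$ with $l'<l$, the number $y_{i,l}$ becomes a sum of $2^{\poly}$ efficiently computable terms over a known common denominator. By Section~\ref{sec:counting}, the oracle evaluates it exactly.

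These numbers have polynomial length within a step, because $l!\,y_{i,l}$ is a polynomial of degree $O(l+1)$, with integer coefficients, in the real and imaginary parts of the entries of $\xi$, $H$, $Q_i$, and $O_i$. To keep the lengths from compounding between steps, we round the $y_{i,l}$ before storing them. We have $|y_{i,l}|\le4(l+1)(8\Gamma)^l$, and the operator \eqref{eq:step} is a polynomial in these numbers of degree at most $R$. Its Lipschitz constant on the relevant set is therefore $2^{\poly}$, independently of earlier roundings. So a fixed polynomial number of bits suffices.

With suitable polynomial choices of $R$ and of the precisions, the errors committed in the individual steps and gates of a stage sum to at most $2^{-S}$. The whole procedure takes polynomial time with a $\sP$ oracle.

\subsection{Errors and Measurements}

First suppose there is no collapse, and put $e=\|\xi-\Pi\Psi\|$. We may regard $\xi$ as following \eref{eq:galerkin} exactly, apart from the small jumps just described. Since $\Pi$ commutes with $H_0$, subtracting the projection of \eref{eq:SN} gives, between jumps,
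\begin{equation}
\frac{\dd e}{\dd t}\le\|V_G(\xi)-V_G(\Psi)\|+\|\Vext+V_G(\Psi)\|\,\|(1-\Pi)\Psi\| .
\end{equation}
As long as $e\le J^{-1/2}$, we have $\|\xi\|\le2$ and $\|\nabla_k\xi\|\le\|\nabla_k\Pi\Psi\|+B\sqrt J\,e\le B$. Equations~\eqref{eq:lipschitz} and~\eqref{eq:tail} then imply $\dd e/\dd t\le B(e+2^{-S})$. Including the jumps and enlarging $B$, Gr\"onwall's inequality gives
\begin{equation}
e\le2^{B-S}.
\label{eq:error}
\end{equation}
Here $B$ is independent of $S$, and $J$ is polynomial. So a sufficiently large $S=\poly(n)$ makes $2^{B-S}<\frac12J^{-1/2}$, and the condition $e\le J^{-1/2}$ never fails. One last path sum gives the acceptance probability, to any desired polynomial number of bits. Hence $\SNU\subseteq\PsP$.

With collapse, the simulator samples the outcomes one at a time, as in \cite{ABFL,MP}. It computes the two outcome probabilities of $\xi/\|\xi\|$ with the oracle, draws an outcome, and appends the projector and a rounded normalization factor to its product of operators. It halts with an arbitrary answer if the computed probability of the drawn outcome is below $1/(200n)$.

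Call a sequence of outcomes \emph{good} if \eref{eq:regularity} holds along it and each outcome has true conditional probability at least $1/(100n)$. By Lemma~\ref{lem:regularity} and a union bound, the true sequence is good with probability at least $0.98$. Along a good sequence, a measurement replaces $e$ by at most $B(e+2^{-S})$. There are at most $n$ measurements, so \eref{eq:error} still holds with a larger $B$. In particular, the simulated and true conditional probabilities along a good sequence differ by at most $2^{B-S}$, and the simulator does not halt early. For a large enough polynomial $S$, the simulated and true acceptance probabilities therefore differ by at most $0.03$. Hence $\SNC\subseteq\BsP$, which completes the proof of Theorem~\ref{thm:main}. \qed

\section{Discussion}
\label{sec:discussion}

We have determined what the weak-field limit of semiclassical gravity computes in polynomial time. The conclusion of \cite{FKM} holds for the SN equation itself, with its spatial degrees of freedom and all mutual attractions retained, and it extends from $\NP$ to all of $\PsP$. It goes no further than $\BsP$. In particular, by \eref{eq:classes}, an efficient SN algorithm for a $\PSPACE$-complete problem would collapse the counting hierarchy to its second level. The gates that reach $\PSPACE$ \cite{Aaronson} act non-linearly on each of exponentially many branches separately. Semiclassical gravity supplies just one field for all branches, and by Lemma~\ref{lem:regularity} polynomially many bits describe that field well enough.

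Several earlier results are close to ours. Czachor \cite{Czachor} gave an algorithm for $\NP$ using a particular local non-linearity. Bacon \cite{Bacon} and Bao, Bouland, and Jordan \cite{BBJ} amplified small signals by iterating specific non-linear maps on mixed states, obtained from closed timelike curves and from cloning, respectively. Childs and Young \cite{CY} found optimal state discrimination protocols for the Gross--Pitaevskii non-linearity, and Geller, Ordonez, and Abate \cite{GOA} designed a noise-free mean-field qubit Hamiltonian that counts satisfying assignments. Theorem~\ref{thm:gate} requires no particular form of the gate. Unlike the general theorem of \cite{BBJ}, it also allows the gate to turn pure states into mixed ones, as the SN pulse does. On the side of exact characterizations, Miloschewsky and Podder \cite{MP} showed that quantum circuits with a postulated gate that selects the likelier measurement outcome give $\mathsf P^{\PP}$, and give $\mathsf{BPP}^{\PP}$ with intermediate measurements. Theorem~\ref{thm:main} derives the same two classes from a physical equation of motion in continuous space.

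Our results have limits. They concern the Newtonian equation with ideal qubit gates and the controls of Section~\ref{sec:model}, and we claim no upper bound for the full semiclassical Einstein equations. Corollary~\ref{cor:robust} removes the need to calibrate the non-linear gate accurately, but it requires that the gate be repeatable. It does not cover drift between uses, faulty logic, or errors in the static potential that isolates the traps. Thus, the question of realistic gravitational backgrounds raised in \cite{FK} remains open. The constant $\theta^{-2}$ in the running time is also enormous when gravity is weak. Finally, theories in which a classical field evolves stochastically and the joint statistical state evolves linearly, such as Oppenheim's \cite{Oppenheim}, are outside our hypotheses.

Whether computational power is a reason to reject a physical theory is disputed \cite{FKM,FK}. For the SN model, Theorem~\ref{thm:main} identifies the premise that such an argument needs. With or without collapse, it is enough to hold that counting is physically intractable. Conversely, anyone who can count efficiently and toss coins can already decide everything that an SN computer decides.

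\end{document}
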